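\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}_2}
\newcommand{\HP}{{\bf H}P}
\newcommand{\MSpin}{M{\rm Spin}}
\newcommand{\BSpin}{B{\rm Spin}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\refer}[1]{\par\smallskip\noindent[#1]\ }
\title{Circle actions of odd type and spin bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the spin bordism classes, with integer or $\Z/k$
coefficients, which contain a manifold with a circle action of odd
type. They are exactly the classes which have vanishing $KO$-valued
elliptic genus and are annihilated by the Hopf class $\eta$. This is
an integral converse to the vanishing theorem implied by Witten
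rigidity. We also show that semifree actions, which suffice
rationally, do not suffice integrally.
\end{abstract}

\noindent\underline{R\'esum\'e fran\c{c}ais} Une classe de bordisme
spinoriel, \`a coefficients entiers ou dans $\Z/k$, contient une
vari\'et\'e munie d'une action du cercle de type impair si et
seulement si elle est annul\'ee par $\eta$ et son genre elliptique
\`a valeurs dans $KO$ est nul. Les actions semi-libres ne suffisent pas.

\medskip
\noindent\underline{Titre fran\c{c}ais} Actions du cercle de type
impair et bordisme spinoriel.

\sect{\S 1. Actions of odd type and the converse theorem}

Let $X$ be a closed spin manifold with a smooth circle action. The
action is of {\it odd type} if there is no component of $X$ on which
it lifts to the spin structure. By Atiyah and Hirzebruch [AH], one
then has $\widehat A(X)=0$. Landweber and Stong [LS] found further
vanishing theorems for semifree actions of odd type, and the problem
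of describing the bordism classes of such manifolds led to the
discovery of elliptic genera. Its rational solution is known. By the
work of Borsari [Bo] and Ochanine [O1], and by the rigidity theorem
of Witten [W], Taubes [T] and Bott-Taubes [BT], a class has a nonzero
multiple which carries an action of odd type if and only if its
elliptic genus vanishes. The action can then be chosen semifree.

Torsion obstructions are also known. Bendersky and Ochanine proved
that the $KO$-valued elliptic genus of [O2] vanishes for actions of
odd type (see [Be] and [On]). Zhang [Z2] extended the theorem of [AH]
to $\Z/k$-manifolds, and Liu and Yu [LY], following his suggestion,
extended the rigidity theorem. In this paper we find all the
obstructions, for closed manifolds and for $\Z/k$-manifolds, with no
prime inverted.

\head{Definition 1.1} For $k\geq 2$, a spin $\Z/k$-manifold is a
compact spin manifold $X$ whose boundary is identified with $k$
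disjoint copies of a closed spin manifold $Y$. For $k=0$ we mean a
closed spin manifold. We do not require $X$ to be connected. A circle
action on $X$ has to induce the same action on all the copies of $Y$.
We write $\Omega_n(k)$ for the bordism group in dimension $n$, and
$I_n(k)\subset\Omega_n(k)$ for the subgroup of classes which have a
representative with an action of odd type.

\medskip
Let $M_k$ be the mod $k$ Moore spectrum, $M_0$ being the sphere
spectrum. Then $\Omega_n(k)=\pi_n(\MSpin\wedge M_k)$, and we define
$KO_n(k)$ and $K_n(k)$ in the same way. The groups $I_*(k)$ form a
module over $\Omega_*(0)$. Let $\eta\in\Omega_1(0)$ be the class of
the circle with its nonbounding spin structure.

For a $KO$-characteristic class $E$, the Atiyah-Bott-Shapiro
orientation gives an index $\ind(x,E)\in KO_n(k)$ for
$x\in\Omega_n(k)$. When $k\geq2$ and $n$ is even, its
complexification is the mod $k$ index of Freed and Melrose [FM]. With
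$\widetilde T=TX-\dim X$, the elliptic genus of [O2] is
$$\beta(x)=\ind\Big(x,\bigotimes_{j\geq1}\Lambda_{-q^{2j-1}}(\widetilde T)
\otimes {\rm Sym}_{q^{2j}}(\widetilde T)\Big)\in KO_n(k)[[q]].\eqno(1.1)$$
We also use the $KO$-Pontryagin classes $\pi^j$ of [ABP]. The series
$\sum_j\pi^jt^j$ is multiplicative, and it equals $1+t(L-2)$ on an
oriented plane bundle $L$. For a partition $J=(j_1,\dots,j_r)$ of an
integer $|J|\geq0$, let $\pi^J=\pi^{j_1}\cdots\pi^{j_r}$, evaluated
on the stable normal bundle. We call the $\ind(x,\pi^J)$ the
$KO$-numbers of $x$.

\head{Theorem 1.2} {\it Let $k=0$ or $k\geq2$. A class
$x\in\Omega_n(k)$ has a representative with a circle action of odd
type if and only if
$$\beta(x)=0\quad\mbox{and}\quad \eta x=0.\eqno(1.2)$$}

By [ABP], $\eta x=0$ if and only if $\eta$ annihilates all the
$KO$-numbers of $x$. Thus for closed manifolds the second condition
says that these numbers are even when $n\equiv0$ mod $8$, and zero
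when $n\equiv1$ mod $8$. In the remaining dimensions
$I_n(0)=\ker\beta$. The second condition cannot be dropped: the class
$x=[\HP^4]-[\HP^2\times\HP^2]$ has $\beta(x)=0$ and odd Pontryagin
number $p_4$, so $2x$ lies in $I_{16}(0)$ while $x$ does not.

The next result shows another difference from the rational theory.

\head{Theorem 1.3} {\it There is a closed spin manifold of dimension
$36$ with a circle action of odd type which is not bordant, even as
an unoriented manifold, to any manifold with a semifree circle action
that is nontrivial on every component.}

\medskip
The main point of Theorem 1.2 is the sufficiency of (1.2) at the
prime $2$. There we use the splitting of $\MSpin$ in [ABP]. For its
Eilenberg-MacLane part we adapt the transfer method which Stolz [S]
and Kreck-Stolz [KS] developed for $\HP^2$-bundles, using complex and
real projective bundles instead. Our calculation misses three
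polynomial generators, in degrees $11$, $13$ and $14$, and these need
a separate argument. For the $K$-theoretic part we use characteristic
submanifolds of Spin$^c$ manifolds, in the spirit of the work of
Conner and Floyd [CF] on $SU$-bordism, together with Zhang's Rokhlin
congruence [Z1].

\sect{\S 2. Two families of projective bundles}

We consider the following bundles $f:E\to B$. Each comes with an
oriented vector bundle $\xi$ over $B$ and a fibrewise circle action.

\smallskip
(C) For even $m\geq4$, let $B=\C P^\infty$, let $\xi$ be the
universal complex line bundle, and let $E=\C P(\xi\oplus\C^{m-1})$.
The circle acts by multiplication on the last summand $\C$.

\smallskip
(R) For $m\geq8$ divisible by $4$, let $B=BSO(5)$, let $\xi$ be the
universal bundle, and let $E=\R P(\xi\oplus\R^{m-5})$. The circle
rotates the last summand $\R^2$.

\smallskip
Let $V$ be the vertical tangent bundle. It is stably the tensor
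product of the hyperplane bundle with the bundle being projectivized.
In both cases $w_1(V)=0$ and $w_2(V)=f^*w_2(\xi)$, and we fix a spin
structure on $f^*\xi-V$. The Pontryagin-Thom construction gives a map
$B^\xi\to E^{f^*\xi-V}$ of Thom spectra, and hence a map from a
suspension of $B^\xi$ to $\MSpin$. Let $\tau:W\to\MSpin$ be the wedge
of these maps over all the bundles (C) and (R). The spectrum $W$ is
connective and of finite type. Under the Thom isomorphisms,
$$\tau^*(s)=f_!\,s(f^*\xi-V),\qquad s\in H^*(\BSpin;\F),\eqno(2.1)$$
on each summand. Extend $\tau$ to a map of $\MSpin$-modules
$$\Phi:T=\MSpin\wedge W\longrightarrow\MSpin .$$

\head{Lemma 2.1} {\it The image of
$\Phi_*:\pi_n(T\wedge M_k)\to\Omega_n(k)$ lies in $I_n(k)$.}

\medskip
{\it Proof}. On each summand, a class is represented by a
$\Z/k$-manifold $X$ with a map $g:X\to B$ and a spin structure on
$TX\oplus g^*\xi$. Its image is the total space of $g^*E$. Every
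component of $g^*E$ contains a fixed submanifold of codimension two,
whose normal planes are rotated with weight one. The isotropy
representation at such a point does not lift to ${\rm Spin}(n)$. So
the action is of odd type, for any spin structure. $\Box$

\medskip
Let $s_i$ be the $i$-th power sum of the Stiefel-Whitney roots, and
$s^c_d$ the $d$-th power sum of the Chern roots. In case (C), put
$u=c_1(\xi)$ and let $v$ be the hyperplane class. Then
$c(V)=(1+v)^{m-1}(1+v+u)$ and $f_!v^{m-1+a}=(-u)^a$ for $a\geq0$.
For $d\geq m-1$ this gives
$$f_!s^c_d(V)=\sigma(d,m)u^{d-m+1},\quad
\sigma(d,m)=\binom{d-1}{m-2}+(-1)^{d-m+1}(m-1).\eqno(2.2)$$
For $m=4$ one has $c_2(V)\equiv uv$ mod $2$, and therefore
$$f_!\,c_2(V)^i\equiv u^{2i-3}\ \ {\rm mod}\ 2\qquad(m=4,\ i\geq3).\eqno(2.3)$$

\head{Lemma 2.2} {\it {\rm (i)} If $d\geq5$ is not of the form $2^a$
or $2^a-1$, then $\sigma(d,m)$ is odd for some even $m$ with
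$4\leq m\leq d+1$.

{\rm (ii)} Let $p$ be an odd prime and let $d\geq6$ be even. There is
an even $m$ with $4\leq m\leq d$ such that the $p$-adic valuation of
$\sigma(d,m)$ is $1$ if $d+1$ is a power of $p$, and $0$ otherwise.}

\medskip
{\it Proof}. (i) Let $e=\lfloor(d-1)/2\rfloor$. By Lucas' theorem,
$\sigma(d,2b+2)\equiv\binom eb+1$ mod $2$. Since $e+1$ is not a power
of $2$, some $\binom eb$ with $1\leq b\leq e$ is even.

(ii) For even $d$ and $m$, the number $\sigma(d,m)$ is the
coefficient of $t^{m-2}$ in
$$\big((1+t)^{d+1}-1\big)(1+t)^{-2}.$$
In particular $\sigma(d,4)=(d+1)(d-4)/2$.

Suppose first that $p\nmid d+1$. Then $m=4$ works unless
$d\equiv4$ mod $p$. In that case $p\neq5$, and
$\sigma(d,6)=\binom{d-1}4-5\equiv-5$ mod $p$.

Now let $d+1=p^ce$ with $c\geq1$ and $p\nmid e$. If $e>1$, then
$e\geq3$ and $\sigma(d,p^c+3)\equiv-2e$ mod $p$. If $d+1=p$, then
$p\geq7$ and $m=4$ works. If $d+1=p^c$ with $c\geq2$, then
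$\sigma(d,p^{c-1}+3)\equiv-2\binom{p^c}{p^{c-1}}$ mod $p^2$, and this
has valuation $1$. $\Box$

\head{Lemma 2.3} {\it Suppose that $i$ has at least three nonzero
binary digits, is not of the form $2^a-1$, and is not $11$, $13$ or
$14$. Then $f_!s_i(V)\neq0$ for one of the bundles {\rm (R)}.}

\medskip
{\it Proof}. Write $w_j$, $\overline w_j$ and $s_j$ for the
Stiefel-Whitney classes, dual classes and power sums of $\xi$. They
lie in the domain $\F[w_2,w_3,w_4,w_5]$. We have $\overline w_1=0$
and $\overline w_j=w_j$ for $j=2,3,5$. If $j$ is a power of $2$, then
$s_j=w_1^j=0$. Otherwise $s_j\neq0$, as one sees by specializing the
roots to $a,b,a+b,0,0$. Expanding $s_i(V)$ in powers of the
hyperplane class, we get
$$f_!s_i(V)=\sum_{j=1}^e\binom ij s_j\overline w_{e-j},\qquad e=i-m+1.\eqno(2.4)$$

If $i\not\equiv7$ mod $8$, let $l$ be the sum of the two lowest
powers of $2$ in the binary expansion of $i$. If $i\equiv7$ mod $8$,
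let $l=2^c-1$, where $2^c$ is the largest power of $2$ dividing
$i+1$. In both cases $i-l$ is a positive multiple of $8$, and it
equals $8$ only for $i=11,13,14$. Hence we may take $m=i-l-4$, so
that $e=l+5$. It suffices to prove that
$$f_!s_i(V)=s_l\,w_5.\eqno(2.5)$$

Let $i\not\equiv7$ mod $8$. Suppose that $j\neq l$ is not a power of
$2$ and that $\binom ij$ is odd. Then the binary expansion of $j$
consists of at least two terms of that of $i$, and one of them is not
among the lowest two. It follows that $j>l+5$, except possibly for
$j=l+4$ when $l=5$ or $6$. The latter term of (2.4) contains
$\overline w_1=0$. This proves (2.5).

Let $i\equiv7$ mod $8$. Then $e=2^c+4<2^{c+1}$, and for $j\leq e$
the coefficient $\binom ij$ is odd exactly when $j\leq l$. Newton's
identity gives $\sum_{j=1}^es_j\overline w_{e-j}=e\,\overline w_e=0$.
Since $s_{e-4}=0$, we obtain
$$f_!s_i(V)=\sum_{j=e-4}^es_j\overline w_{e-j}
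=s_e+w_2s_{e-2}+w_3s_{e-3}=w_5s_{e-5},$$
where the last equality is Newton's recursion for a bundle of rank
five. This is again (2.5). $\Box$

\sect{\S 3. Classes with vanishing $KO$-numbers}

In this section and the next, spectra and bordism groups are
localized at $2$. Let ${\cal P}$ be the set of partitions with no
part equal to $1$, including the empty partition. Put $n_J=4|J|$ if
$|J|$ is even and $n_J=4|J|-2$ if $|J|$ is odd. Let
$KO\langle l\rangle$ be the $(l-1)$-connected cover of $KO$. The
theorem of Anderson, Brown and Peterson [ABP] provides an equivalence
$$\big((\pi^J)_{J\in{\cal P}},\zeta\big):\MSpin\ \longrightarrow\
\bigvee_{J\in{\cal P}}KO\langle n_J\rangle\vee{\cal H},\eqno(3.1)$$
where the first components lift the $KO$-numbers, and ${\cal H}$ is a
wedge, of finite type, of suspensions of the Eilenberg-MacLane
spectrum $H\F$. The mod $2$ cohomology of each $KO\langle n_J\rangle$
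is a cyclic module over the Steenrod algebra $A$.

\head{Theorem 3.1} {\it If $x\in\Omega_n(k)$ and $\ind(x,\pi^J)=0$
for all $J\in{\cal P}$, then $x$ lies in the image of $\Phi_*$, and
hence in $I_n(k)$.}

\medskip
We first recall what we need about homology, which in this section
has coefficients in $\F$.

The algebra $H^*\BSpin$ is polynomial on the $w_i$ with $i\geq4$,
$i\neq2^a+1$ (cf.\ [St, Ch.~XI]). Its dual is a Hopf subalgebra of
$H_*BO$. By Borel's theorem, $H_*\MSpin\cong H_*\BSpin$ is therefore
polynomial, with one generator in each of the same degrees. An
element on which a primitive cohomology class is nonzero is
indecomposable, and so can be taken as a generator.

Let $A(1)\subset A$ be generated by $Sq^1$ and $Sq^2$. Its top
element is $\theta=Sq^2Sq^2Sq^2$, of degree $6$. Operations act on
homology by duality, lowering degrees. We use the following result of
Stolz [S, Sect.~5]. There is a subalgebra $S\subset H_*\MSpin$,
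closed under $A$, which the orientation $\MSpin\to ko$ maps
isomorphically onto $H_*ko$. For a connective $\MSpin$-module $Y$ of
finite type, put $\overline H_*Y=\F\otimes_SH_*Y$. Then there is a
natural isomorphism of $A$-modules
$$H^*Y\cong A\otimes_{A(1)}(\overline H_*Y)^*,\eqno(3.2)$$
which extends the inclusion of $(\overline H_*Y)^*$ in $H^*Y$.

The algebra $S$ is a retract of $H_*\MSpin$, and it is polynomial on
generators of degrees $4$, $6$ and $2^a-1$, $a\geq3$. Hence
$$R:=\overline H_*\MSpin=\F[\,y_i:\ i\geq8,\ i\neq2^a\pm1\,],
\qquad\deg y_i=i.\eqno(3.3)$$
The action of $A(1)$ on $R$ satisfies the Cartan formula.

Call an element of $\overline H_nY$ {\it invariant} if it is killed
by $Sq^1$ and $Sq^2$. By (3.2), the elements of $H_nY$ killed by all
operations of positive degree project bijectively onto the invariant
elements. In particular a mod $2$ Hurewicz image is determined by its
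projection. Call an element of $\overline H_nY$ {\it split} if it is
the image of the fundamental class under a map $\Sigma^nH\F\to Y$.

\head{Lemma 3.2} {\it The split elements of $\overline H_nY$ are
those of $\theta\overline H_{n+6}Y$. Every invariant element of $R_n$
with $n\not\equiv0,2$ mod $8$ is split. The elements $y_8$ and
$y_{10}$ are invariant.}

\medskip
{\it Proof}. By Margolis [M], every $A$-linear map
$H^*Y\to\Sigma^nA$ is induced by a map $\Sigma^nH\F\to Y$. Put
$Q=(\overline H_*Y)^*$. As a left $A(1)$-module, $A$ is the sum of
$A(1)$ and a module lying in positive degrees. By (3.2), the split
elements are thus the degree $n$ components of the $A(1)$-linear maps
$Q\to\Sigma^nA(1)$. Since $A(1)$ is a Frobenius algebra, such maps
correspond bijectively to their components $r$ in degree $n+6$. The
component in degree $n$ is then $\theta r$.

The second assertion follows from (3.1), as $H^*KO\langle n_J\rangle$
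is generated in degree $n_J\equiv0,2$ mod $8$. The partitions $(2)$
and $(3)$ give nonzero invariant elements in the one-dimensional
spaces $R_8$ and $R_{10}$. $\Box$

\medskip
Let ${\mathfrak a}\subset R$ be the image of $\overline H_*T$. It is
an ideal, it is closed under $A(1)$, and it contains the image of
$H_*W$.

\head{Lemma 3.3} {\it One has $\theta R=\theta{\mathfrak a}$.}

\medskip
{\it Proof}. {\it Step 1. The $y_i$ with $i\neq8,11,13,14$ can be
chosen in ${\mathfrak a}$.} For each such $i$ we need a primitive
class $s\in H^i\BSpin$ with $\tau^*s\neq0$. We use (2.1), and the
fact that $f_!$ kills classes pulled back from the base.

If $i$ has at least three nonzero binary digits, take $s=s_i$ and
apply Lemma 2.3.

If $i$ has two, then $i=2d$ with $d=2^b(2^c+1)\geq5$ and $c\geq1$.
The primitive class $s_{2^c+1}$ vanishes on $\BSpin$, because there
is no homology generator in its degree. So $s_d=0$ on $\BSpin$, and
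the monomial symmetric function $s=s_{(d,d)}$ of the Stiefel-Whitney
roots is primitive there. On complex bundles it equals $s^c_d$ mod
$2$. Now apply Lemma 2.2(i).

If $i\geq16$ is a power of $2$, take $s=w_4^{i/4}$. In case (C) one
has $c_1(V)\equiv u$ mod $2$, so $w_4(f^*\xi-V)=c_2(V)$ mod $2$. Now
apply (2.3).

\smallskip
{\it Step 2. The squares of $y_{11},y_{13},y_{14}$ lie in
${\mathfrak a}$.} Let $U\subset H_*\MSpin$ be the image of $H_*MSU$.
Identify $H_*BU$ with $H_*BO$ by halving degrees. Then
$H_*BU\to H_*BO$ is the squaring map, and $H_*BSU$ corresponds to
$H_*BSO$. Thus, inside $H_*MO$, the algebra $U$ consists of the
squares of the elements of $H_*MSO$. It contains all the squares of
$H_*\MSpin$, and it is polynomial with one generator $g_d$ in each
degree $2d\geq4$.

In case (C), $f^*\xi-V$ is complex with even first Chern class, so
the homology of the corresponding summands of $W$ maps into $U$. The
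classes $s^c_d$ and $c_2^{2^a}$ are primitive mod $2$ on $BSU$. By
Lemma 2.2(i) and (2.3), we can therefore choose
$g_d\in\tau_*H_*W$ for $5\leq d\leq14$, $d\neq7$.

The images of $g_2$ and $g_3$ in $R$ are zero, and that of $g_4$ is a
multiple of $y_8$. The primitive class $s_{14}=s_7^2$ is nonzero on
$\BSpin$, since $s_7=w_7$ modulo decomposables. It vanishes on the
square $g_7$. Hence $g_7$ is decomposable in $H_*\MSpin$, and its
image in $R_{14}$ is zero.

It follows that $y_{11}^2,y_{13}^2,y_{14}^2$ lie in
${\mathfrak a}+\F[y_8]$. Their degrees are not divisible by $8$, so
they lie in ${\mathfrak a}$.

\smallskip
{\it Step 3.} By Steps 1 and 2, $R/{\mathfrak a}$ is spanned over
$\F[y_8]$ by the squarefree monomials $\mu$ in
$y_{11},y_{13},y_{14}$. As $y_8$ is invariant, it remains to show that
$\theta\mu\in\theta{\mathfrak a}$ for these $\mu$.

The elements $y_{10},\dots,y_{14}$ span
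$R_{10}\oplus\cdots\oplus R_{14}$. This subspace is closed under
$A(1)$, because $R_9=0$ and $y_{10}$ is invariant. So if $\mu$ has
$\ell$ factors, $\theta\mu$ is a sum of monomials with $\ell$ factors
in $y_{10},\dots,y_{14}$. It vanishes if $\deg\mu-6<10\ell$. This
leaves $\mu=y_{13}y_{14}$ and $\mu=y_{11}y_{13}y_{14}$, for which
$\theta\mu$ has degree $21$ and $32$ respectively. Both degrees are
less than $11\ell$, so each monomial of $\theta\mu$ contains
$y_{10}$. Thus $\theta\mu=y_{10}w$, with $w$ of degree $11$ or $22$.

Since $\theta\mu$ and $y_{10}$ are invariant and $R$ is a domain, $w$
is invariant. By Lemma 3.2, $w=\theta r$ for some $r\in R$. Hence
$\theta\mu=\theta(y_{10}r)\in\theta{\mathfrak a}$. $\Box$

\medskip
{\it Proof of Theorem 3.1}. Each summand $\Sigma^jH\F$ of ${\cal H}$
defines a split element of $R$. By Lemmas 3.2 and 3.3, it is the
image of a split element of $\overline H_jT$. So there is a map
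$\gamma:{\cal H}\to T$ such that $\Phi\gamma$ and the inclusion of
${\cal H}$ in (3.1) give the same mod $2$ Hurewicz image on every
element of $\pi_*{\cal H}$. The Hurewicz map of ${\cal H}$ is
injective, so $\zeta\Phi\gamma$ is an equivalence.

Choose $y\in\pi_n({\cal H}\wedge M_k)$ such that
$x'=x-\Phi_*\gamma_*y$ satisfies $\zeta_*x'=0$. Since $H\F$ is
$KO$-acyclic, all maps ${\cal H}\to KO$ are null. Thus
$\ind(x',\pi^J)=0$ for $J\in{\cal P}$. The map
$\pi_n(KO\langle l\rangle\wedge M_k)\to KO_n(k)$ is always injective:
its source vanishes for $n<l$, and the mod $k$ homotopy of the
cofibre of $KO\langle l\rangle\to KO$ vanishes above degree $l$. By
(3.1), $x'=0$. $\Box$

\sect{\S 4. A realization theorem for $KO$-numbers}

For even $n$, let $\rho_n\in KO_n(k)$ be the realification of the
Bott generator of $K_n(k)$. Let $N$ be a closed Spin$^c$ manifold of
dimension $n+2$, with determinant line bundle $L$ and Dirac operator
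$D_N$. The zero set of a transverse section of $L$ is a spin
manifold, which we denote by $\delta N$. For $E\in KO(N)$ one has
$$\ind(\delta N,E|_{\delta N})=\ind(D_N\otimes E_\C)\,\rho_n.\eqno(4.1)$$
It is enough to check this for $k=0$. If $4$ divides $n$, the complex
index on $\delta N$ is
$$\int_N\widehat A(TN)\,(e^{c_1(L)/2}-e^{-c_1(L)/2})\,{\rm ch}(E_\C)
=2\,\ind(D_N\otimes E_\C),$$
while $\rho_n$ complexifies to $2$. If $n\equiv2$ mod $8$, then
$\rho_n$ generates $\Z/2$, and (4.1) is the Rokhlin congruence of
[Z1]. If $n\equiv6$ mod $8$, both sides vanish.

We now choose Spin$^c$ manifolds $Z_i$ of dimension $4i$, for
$i\geq2$. Let $Z_2=\HP^2$, with trivial $L$. For $i\geq3$, take $m=4$
if $i$ is a power of $2$. Otherwise, use Lemma 2.2(i) to choose
$m\leq2i$ with $\sigma(2i,m)$ odd. Put $b=2i-m+1$, which is odd. Let
$B_i\subset\C P^b\times\C P^1$ be a smooth hypersurface of bidegree
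$(1,1)$, and let $u$ and $h$ be the two hyperplane classes. Then
$$\int_{B_i}u^b=1,\qquad c_1(B_i)=bu+h.$$
Let $Z_i\to B_i$ be the bundle (C) with $c_1(\xi)=u$. Then
$w_2(Z_i)=h$ mod $2$, and we take $c_1(L)=h$. Finally, give $\C P^1$
the Spin$^c$ structure with $L={\cal O}(2)$, whose Dirac operator has
index $1$.

For even $n$ let ${\cal P}_n=\{J\in{\cal P}:4|J|\leq n+2\}$. For
$J=(j_1,\dots,j_r)\in{\cal P}_n$, set
$$Z_J=Z_{j_1}\times\cdots\times Z_{j_r},\qquad
N_J=Z_J\times(\C P^1)^{(n+2)/2-2|J|}.$$
If some part of $J$ is at least $3$, then $N_J$ is the total space of
a bundle (C), and $L$ is pulled back from its base. We may then take
$\delta N_J$ to be the restriction of this bundle to a submanifold of
the base. As in Lemma 2.1,
$$[\delta N_J]\in I_n(k)\quad\mbox{if some part of $J$ is at least $3$}.\eqno(4.2)$$

\head{Theorem 4.1} {\it Let $x\in\Omega_n(k)$ satisfy $\eta x=0$. If
$n$ is odd, all the $KO$-numbers of $x$ vanish. If $n$ is even, there
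are $\lambda_J\in\Z_{(2)}$, $J\in{\cal P}_n$, such that
$$\ind\Big(x-\sum_J\lambda_J[\delta N_J],\,\pi^{J'}\Big)=0
\quad\mbox{for all }J'\in{\cal P}.\eqno(4.3)$$}

{\it Proof}. The $KO$-numbers of $x$ are killed by $\eta$. The Bott
cofibre sequence gives an exact sequence
$$K_n(k)\longrightarrow KO_n(k)\stackrel{\eta}{\longrightarrow}KO_{n+1}(k),$$
whose first map is realification. Hence these numbers vanish for odd
$n$, and are multiples of $\rho_n$ for even $n$.

Let $n$ be even. If $J'\notin{\cal P}_n$, then $n<n_{J'}$, and (4.3)
holds automatically by (3.1). The stable normal bundle of $\delta N$
is the restriction of $\nu_N\oplus L_\R$, where $\nu_N$ is that of
$N$. In view of (4.1), it suffices to show that the integer matrix
$$a_{JJ'}=\ind\big(D_{N_J}\otimes\pi^{J'}(\nu_{N_J}\oplus L_\R)_\C\big),
\qquad J,J'\in{\cal P}_n,$$
is invertible mod $2$.

On $N_J$, the bundle $L$ is a product of line bundles $L'$ pulled
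back from copies of $\C P^1$. Each satisfies $(L'-1)^2=0$. Hence
$L^2\equiv1$ mod $2K(N_J)$, so that $L+L^{-1}-2\in2K(N_J)$. We may
therefore omit $L_\R$ when computing $a_{JJ'}$ mod $2$. As $\C P^1$
is stably parallelizable and has index $1$,
$$a_{JJ'}\equiv\ind\big(D_{Z_J}\otimes\pi^{J'}(\nu_{Z_J})_\C\big)\ \ {\rm mod}\ 2.$$
The Chern character of $\pi^{J'}_\C$ is the Pontryagin class $p_{J'}$
plus terms of higher degree. So the right side vanishes for
$|J'|>|J|$, and it is the normal Pontryagin number $p_{J'}[Z_J]$ for
$|J'|=|J|$. It remains to prove that these diagonal blocks are
invertible mod $2$.

Each $Z_i$ has torsion-free cohomology and $p_1\equiv w_2^2=0$ mod
$2$. Its Pontryagin numbers thus define an element of the dual of the
Hopf algebra $\F[p_1,p_2,\dots]/(p_1)$, and products of manifolds give
products in this dual. Up to grading, this Hopf algebra is
$H^*(BSO;\F)$. Its dual is therefore polynomial, with one generator in
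each degree $4i\geq8$.

If $i$ is not a power of $2$, the $i$-th power sum of the Pontryagin
roots is primitive, and its value on $Z_i$ is
$s^c_{2i}[Z_i]=\sigma(2i,m)$, which is odd. If $i$ is a power of $2$,
we use the primitive class $p_2^{i/2}$. For $i=2$ its value is $7$.
For $i\geq4$, one has $p_2\equiv c_2^2$ mod $2$, and
$c_2(Z_i)-c_2(V)$ is pulled back from $B_i$ mod $2$. Since
$\dim B_i<4i$, (2.3) gives
$$p_2^{i/2}[Z_i]\equiv c_2(V)^i[Z_i]\equiv1\ \ {\rm mod}\ 2.$$
Thus the $Z_i$ define polynomial generators, and the $Z_J$ define a
basis of the dual. The normal classes $p_{J'}$, $J'\in{\cal P}$, form
a basis of the Hopf algebra. So the diagonal blocks are invertible.
$\Box$

\sect{\S 5. Proof of Theorem 1.2}

We first prove the necessity of (1.2). Let $X$ carry an action of odd
type. The diffeomorphism $(y,g)\mapsto(gy,g)$ of $X\times S^1$
respects the $\Z/k$-structure. Since the action lifts on no
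component, this diffeomorphism interchanges the product spin
structures defined by the two spin structures on $S^1$. One of them
extends over $X\times D^2$. Hence $\eta[X]=0$.

The double cover $G$ of the circle acts on the spin structure of $X$.
For each coefficient $E$ of the series of bundles in (1.1),
$\ind(X,E)$ is the image of an equivariant index in
$$KO^G_n(k)=KO_n(k)\oplus\bigoplus_{w\geq1}K_n(k).$$
Here the $w$-th summand consists of the realifications of the
elements $\chi^w\kappa$, where $\chi$ is the standard character of
$G$ and $\kappa\in K_n(k)$. The element $-1\in G$ acts trivially on
$X$ and on $E$, and it acts by $-1$ on spinors. So the equivariant
index has components $\kappa_w$ only for odd $w$. If $n$ is odd they
vanish, as $K_n(k)=0$. If $n$ is even, the complexified index is
$$\sum_{w\ {\rm odd}}(\chi^w\kappa_w+\chi^{-w}\overline\kappa_w).$$
The rigidity theorem, proved in [T] and [BT] for $k=0$ and in [LY]
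for $k\geq2$, states that every nontrivial character has coefficient
zero in this index. Hence all the $\kappa_w$ vanish, and $\beta(X)=0$.

\medskip
Conversely, let $x$ satisfy (1.2). It is enough to show that
$x\in I_n(k)$ after localization at each prime. Since
$\widehat A(\HP^2)=0$ and $\widehat A(\HP^2,T\HP^2)=-1$, we have
$$\beta(\HP^2)=q+O(q^2).\eqno(5.1)$$

{\it The prime $2$.} For odd $n$, apply Theorems 4.1 and 3.1. For
even $n$, these theorems and (4.2) give
$$x\equiv\sum_{a\geq0}\lambda_ax_a\ \ {\rm mod}\ I_n(k),\qquad
x_a=[\HP^2]^a\,\big[\delta\big((\C P^1)^{(n+2)/2-4a}\big)\big].$$
By (4.1) and (5.1), $\beta(x_a)\in(q^a+q^{a+1}\Z[[q]])\rho_n$. We have
just seen that $\beta$ vanishes on $I_n(k)$, so
$\sum_a\lambda_a\beta(x_a)=0$. By induction on $a$, we get
$\lambda_a\rho_n=0$ for all $a$. By (4.1), all the $KO$-numbers of
$\lambda_ax_a$ then vanish. Theorem 3.1 shows that
$\lambda_ax_a\in I_n(k)$, and hence $x\in I_n(k)$.

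\smallskip
{\it An odd prime $p$.} After localization at $p$, the ring
$\Omega_*(0)$ is polynomial with one generator in each degree
$4i>0$, and $\Omega_*(k)=\Omega_*(0)/k\Omega_*(0)$. By Milnor's
criterion (cf.\ [St]), a manifold of dimension $4i$ is a generator if
the $i$-th power sum of its Pontryagin roots has $p$-adic valuation
$1$ when $2i+1$ is a power of $p$, and $0$ otherwise. For a $K3$
surface and for $\HP^2$ these numbers are $-48$ and $-10$, so both
are generators.

For $i\geq3$, take $m$ from Lemma 2.2(ii) with $d=2i$, and put
$b=2i-m+1$. The total space of $\C P({\cal O}(2)\oplus\C^{m-1})$ over
$\C P^b$ is spin, and it has an action of odd type. By (2.2) its
number is $2^b\sigma(2i,m)$, so it is a generator. Therefore
$$x\equiv\sum_{8a+4e=n}\lambda_a[\HP^2]^a[K3]^e\ \ {\rm mod}\ I_n(k),
\qquad\lambda_a\in\Z_{(p)}.$$
The complexification of $\beta([\HP^2]^a[K3]^e)$ is
$2^eq^a+O(q^{a+1})$. Thus $\beta(x)=0$ forces
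$\lambda_a\in k\Z_{(p)}$ for all $a$, and $x\in I_n(k)$. $\Box$

\sect{\S 6. Proof of Theorem 1.3}

Consider the class $s=s_{11}s_{25}\in H^{36}(\BSpin;\F)$. From
$Sq^as_i=\binom ia s_{i+a}$ one computes
$$Sq^2s=s_{13}s_{25}+s_{12}s_{26},\qquad
Sq^2Sq^2s=s_{14}s_{26}+s_{12}s_{28},$$
$$\theta s=s_{16}s_{26}+s_{14}s_{28}=s_7^6\neq0.\eqno(6.1)$$
The Thom isomorphism of $\MSpin$ commutes with $A(1)$. The classes
$s_{11}$ and $s_{25}$ are primitive, and the algebra $S$ of Section 3
has no generators in degrees $11$, $25$ and $36$. Hence $s$ vanishes
on the ideal generated by the elements of $S$ of positive degree, and
it defines a functional on $R$. By (6.1), it is nonzero on some
element of $\theta R_{42}$.

By Lemma 3.2, this element is the Hurewicz image of a class
$x\in\Omega_{36}(0)$ of order two which factors through
$\Sigma^{36}H\F$. All the $KO$-numbers of $x$ vanish. Thus
$x\in I_{36}(0)$ by Theorem 3.1, and $s[x]\neq0$.

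Now let $X$ be a closed manifold of dimension $36$ with a semifree
action which is nontrivial on every component. Remove a tubular
neighbourhood of the fixed set of the diagonal action on
$X\times D^2$, and divide by the circle. This gives a bordism from
$X$ to the union of the $\C P(\nu\oplus\C)$, where $\nu$ runs over
the normal bundles of the fixed components. These have ranks $r>0$.
The unoriented bordism of $BU(r)$ is generated, over the unoriented
bordism ring, by sums of line bundles over products of complex
projective spaces. So $X$ is bordant to a union of products
$X'\times X''$, with $X'$ complex and of positive dimension. The
classes $s_{11}$ and $s_{25}$ vanish on $X'$, so $s(X'\times X'')$ is
pulled back from $X''$. As $\dim X''<36$, we conclude that $s[X]=0$.
Hence $X$ is not bordant to a representative of $x$. $\Box$

\medskip
\noindent{\it Remark 6.1} For odd $k$, Section 5 shows that
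$\Omega_*(k)/I_*(k)$ is the polynomial ring over $\Z/k$ on $[K3]$ and
$[\HP^2]$. So a class whose mod $k$ Dirac index vanishes has a
representative with a circle action which is nontrivial on every
component. This is a converse to the vanishing theorem of [Z2] for
odd $k$. We have not treated actions of even type at the prime $2$,
nor determined exactly which classes in $I_*(0)$ carry semifree
actions.

\sect{References}

\refer{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, The
structure of the Spin cobordism ring. {\it Ann. of Math.} 86 (1967),
271-298.

\refer{AH} M. F. Atiyah and F. Hirzebruch, Spin-manifolds and group
actions. {\it Essays on Topology and Related Topics}, Springer-Verlag
(1970), 18-28.

\refer{Be} M. Bendersky, Applications of the Ochanine genus.
{\it Math. Z.} 206 (1991), 443-455.

\refer{Bo} L. D. Borsari, Bordism of semifree circle actions on Spin
manifolds. {\it Trans. Amer. Math. Soc.} 301 (1987), 479-487.

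\refer{BT} R. Bott and C. Taubes, On the rigidity theorems of Witten.
{\it J. Amer. Math. Soc.} 2 (1989), 137-186.

\refer{CF} P. E. Conner and E. E. Floyd, Torsion in $SU$-bordism.
{\it Mem. Amer. Math. Soc.} 60 (1966).

\refer{FM} D. S. Freed and R. B. Melrose, A mod $k$ index theorem.
{\it Invent. Math.} 107 (1992), 283-299.

\refer{KS} M. Kreck and S. Stolz, $\HP^2$-bundles and elliptic
homology. {\it Acta Math.} 171 (1993), 231-261.

\refer{LS} P. S. Landweber and R. E. Stong, Circle actions on Spin
manifolds and characteristic numbers. {\it Topology} 27 (1988),
145-161.

\refer{LY} B. Liu and J. Yu, Rigidity and vanishing theorems on
$\Z/k$ Spin$^c$ manifolds. {\it Trans. Amer. Math. Soc.} 367 (2015),
1381-1420.

\refer{M} H. R. Margolis, Eilenberg-Mac Lane spectra. {\it Proc.
Amer. Math. Soc.} 43 (1974), 409-415.

\refer{O1} S. Ochanine, Sur les genres multiplicatifs d\'efinis par
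des int\'egrales elliptiques. {\it Topology} 26 (1987), 143-151.

\refer{O2} S. Ochanine, Elliptic genera, modular forms over $KO_*$,
and the Brown-Kervaire invariant. {\it Math. Z.} 206 (1991), 277-291.

\refer{On} K. Ono, A remark on the Ochanine genus. {\it J. Math. Soc.
Japan} 44 (1992), no.~4.

\refer{S} S. Stolz, Simply connected manifolds of positive scalar
curvature. {\it Ann. of Math.} 136 (1992), 511-540.

\refer{St} R. E. Stong, {\it Notes on Cobordism Theory}. Princeton
University Press (1968).

\refer{T} C. Taubes, $S^1$ actions and elliptic genera. {\it Comm.
Math. Phys.} 122 (1989), 455-526.

\refer{W} E. Witten, The index of the Dirac operator in loop space.
{\it Elliptic Curves and Modular Forms in Algebraic Topology},
Lecture Notes in Math. 1326, Springer-Verlag (1988), 161-181.

\refer{Z1} W. Zhang, Spin$^c$-manifolds and Rokhlin congruences.
{\it C. R. Acad. Sci. Paris, S\'er. I} 317 (1993), 689-692.

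\refer{Z2} W. Zhang, Circle actions and $\Z/k$-manifolds. {\it C. R.
Acad. Sci. Paris, S\'er. I} 337 (2003), 57-60.

\end{document}
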